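# Two-Phase Stokes Flow with Phase Transition as a Sharp Interface Limit at Arbitrary Density Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp interface limit for the quasi-stationary version of the diffuse interface model of Aki, Dreyer, Giesselmann, and Kraus, in a regime where mass crosses the interface at a rate of order one. The ratio of the two densities is arbitrary. In two and three dimensions, all weak solutions with well-prepared data converge to a two-phase Stokes flow with surface tension, as long as the latter stays regular. The limit velocity jumps across the interface, and the jump obeys an explicit kinetic relation and a slip law. For this, the shear viscosity is lowered inside the transition layer, and we show that no phase transition survives if it stays bounded from below. We also prove local solvability of the limit problem.

## 1. Introduction

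When a liquid evaporates, mass passes between two phases of very different density, and conservation of mass forces the normal velocity to jump. Diffuse interface models with phase transition are meant to approximate such flows. The basic question is whether they do so when the thickness $\varepsilon$ of the transition layer tends to zero. We give an affirmative answer for slow viscous flow.

**Background.** Aki, Dreyer, Giesselmann, and Kraus [8] introduced a quasi-incompressible model with phase transition and studied its limits by formal asymptotics. In the regime with viscous bulk equations, they assume that the density difference is small in terms of $\varepsilon$. Abels, Garcke, and Wittmann [5] constructed global weak solutions, for fixed $\varepsilon$, to the quasi-stationary version of this model and to a related model with volume averaged velocity. For quasi-incompressible systems with inertia but without phase transition, see Abels [1] and Fei, Fei, Liu, and Wu [11]. Sharp interface models with phase transition and different densities were analyzed by Prüss, Shimizu, and Wilke [20].

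Rigorous sharp interface limits for two-phase flows have been obtained by compactness [6, 17], by asymptotic expansions [2, 3, 7], and by relative energy methods [4, 15, 16]. In all these results the limit velocity is continuous across the interface. To our knowledge, no such limit has been proved in which phase transition produces a jump of the velocity.

**The two models of interest.** Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, have exterior normal $\mathbf n_\Omega$. We choose the unit of mass so that the pure densities are $\rho_\pm=\kappa\pm1$ with $\kappa>1$. This allows every ratio $\rho_+/\rho_->1$. The density of the mixture is $\rho=\kappa+\varphi$.

*Diffuse interface model.* After elimination of the pressure, Model II of [5] with thickness $\varepsilon$ reads

$$-\operatorname{div}\mathbf S+\rho\nabla\mu=0,\qquad \mathbf S=2\nu_\varepsilon(\varphi)\mathrm D\mathbf u+\big(\varepsilon\eta(\varphi)\operatorname{div}\mathbf u-\omega\big)\mathbf I,\tag{1.1a}$$
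$$\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\tag{1.1b}$$
$$\operatorname{div}\mathbf u=m_\varepsilon\Delta\omega-\varepsilon^{-1}m(\varphi)\omega,\tag{1.1c}$$
$$\mu=\varepsilon^{-1}F_\varepsilon'(\varphi)-\varepsilon\Delta\varphi .\tag{1.1d}$$

On $\partial\Omega$ we impose $\mathbf u\cdot\mathbf n_\Omega=0$, $(\mathbf S\mathbf n_\Omega)_\tau=-\gamma\mathbf u$, and homogeneous Neumann conditions for $\varphi$ and $\omega$. The last term in (1.1c) is the rate of volume production by phase transition. The free energy is

$$E_\varepsilon(\varphi)=\int_\Omega e_\varepsilon,\qquad e_\varepsilon=\frac\varepsilon2|\nabla\varphi|^2+\frac1\varepsilon F_\varepsilon(\varphi),\qquad F_\varepsilon(s)=\frac{1-s^2}2+\theta_\varepsilon\Psi(s),$$

with the Flory–Huggins entropy $\Psi(s)=\frac12\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)\ge0$. The temperature $\theta_\varepsilon$ tends to zero, so that the limit phases are pure. We put

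$$q(s)=\sqrt{1-s^2},\qquad \chi(s)=\frac{\rho_+(1+s)}{2(\kappa+s)},\qquad \chi'(s)=\frac{\rho_+\rho_-}{2(\kappa+s)^2}.$$

Thus $\chi(\varphi)$ is the mass fraction of the phase $+$. The shear viscosity is interpolated by

$$\frac1{\nu_\varepsilon(s)}=\frac1{\nu(s)}+\frac\ell\varepsilon\,\chi'(s)q(s),\qquad \ell>0.\tag{1.2}$$

It equals $\nu_\pm=\nu(\pm1)$ in the pure phases and is of order $\varepsilon$ in the layer. For each $\varepsilon$, all coefficients satisfy the assumptions of [5].

*Sharp interface model.* A closed hypersurface $\Gamma(t)\subset\Omega$, not necessarily connected, separates the phases $\Omega^\pm(t)$. Let $\mathbf n$ be its normal pointing into $\Omega^+$, $V$ its normal velocity, $H=-\operatorname{div}_\Gamma\mathbf n$, and $[f]=f^+-f^-$. With $\Sigma^\pm=2\nu_\pm\mathrm D\mathbf v^\pm-p^\pm\mathbf I$, the limit problem is

$$\begin{aligned}
\operatorname{div}\Sigma^\pm=0,\quad \operatorname{div}\mathbf v^\pm&=0&&\text{in }\Omega^\pm,\\
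\rho_+(\mathbf v^+\cdot\mathbf n-V)=\rho_-(\mathbf v^-\cdot\mathbf n-V)&=:j&&\text{on }\Gamma,\\
[\Sigma]\mathbf n=-\sigma H\mathbf n,\qquad [\mathbf v]_\tau&=\ell(\Sigma^\pm\mathbf n)_\tau&&\text{on }\Gamma,\\
[\rho^{-1}\,\mathbf n\cdot\Sigma\mathbf n]&=Kj&&\text{on }\Gamma,
\end{aligned}\tag{1.3}$$

together with $\mathbf v\cdot\mathbf n_\Omega=0$ and $(\Sigma\mathbf n_\Omega)_\tau=-\gamma\mathbf v$ on $\partial\Omega$. The constants are

$$\sigma=\frac\pi2,\qquad K=k\,[1/\rho]^2,\qquad k=\frac2\ell+k_1,\qquad k_1=\int_{-1}^1\zeta\,\chi'^2q\,\mathrm ds,\qquad \zeta=\eta+\frac1m .$$

The mass flux $j$ produces the jump $[\mathbf v]\cdot\mathbf n=j[1/\rho]$. Solutions satisfy

$$\sigma\frac{\mathrm d}{\mathrm dt}|\Gamma|=-\int_{\Omega^+\cup\Omega^-}2\nu_\pm|\mathrm D\mathbf v|^2-\int_\Gamma\Big(Kj^2+\frac1\ell|[\mathbf v]_\tau|^2\Big)-\gamma\int_{\partial\Omega}|\mathbf v|^2.\tag{1.4}$$

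We write $\varphi^0=\pm1$ and $\mathbf v=\mathbf v^\pm$ in $\Omega^\pm(t)$.

**Main results.** The assumptions (A1)–(A3) and the notion of regular solution are stated in Subsection 2.2.

**Theorem 1.1.** *Let $(\Gamma,\mathbf v^\pm,p^\pm)$ be a regular solution of (1.3) on $[0,T]$, and assume (A1)–(A3). For each $\varepsilon$, let $(\mathbf u_\varepsilon,\omega_\varepsilon,\mu_\varepsilon,\varphi_\varepsilon)$ be any weak solution of (1.1) with initial value $\varphi_{0,\varepsilon}$. Then, as $\varepsilon\to0$,*

$$\sup_{t\in[0,T]}\Big(\|\varphi_\varepsilon(t)-\varphi^0(t)\|_{L^1(\Omega)}+\big|E_\varepsilon(\varphi_\varepsilon(t))-\sigma|\Gamma(t)|\big|\Big)\to0,$$
$$\mathbf u_\varepsilon\to\mathbf v\quad\text{in }L^1\big(0,T;L^{d/(d-1)}(\Omega)\big),$$
$$-\varepsilon^{-1}m(\varphi_\varepsilon)\omega_\varepsilon\to j\,[1/\rho]\,\mathcal H^{d-1}|_{\Gamma(t)}\quad\text{in the sense of distributions.}$$

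**Theorem 1.2.** *For every smooth initial configuration $\Gamma(0)\subset\Omega$, $\Omega^\pm(0)$, problem (1.3) has a regular solution on some interval $[0,T]$ with $T>0$.*

Theorem 1.1 requires no smallness of the density contrast, of the viscosity contrast, or of the flux. Convergence of the energies is assumed only at $t=0$. The next statement shows that some degeneration of the viscosity is necessary.

**Proposition 1.3.** *Replace $\nu_\varepsilon$ by continuous functions bounded below by a constant $c>0$, allow arbitrary positive mobilities, and let $E_\varepsilon(\varphi_{0,\varepsilon})$ be bounded. Then $\mathbf u_\varepsilon$ is bounded in $L^2(0,T;H^1(\Omega))$ and $\operatorname{div}\mathbf u_\varepsilon\rightharpoonup0$.*

The slip in (1.3) has a similar origin. Formally, a Newtonian layer with total fluidity $\int\nu^{-1}\mathrm dn=\ell$ has normal resistance $\int2\nu(\partial_n\chi)^2\mathrm dn\ge2/\ell$ by the Cauchy–Schwarz inequality. A finite kinetic coefficient therefore forces slip, and (1.2) is the profile that gives equality. We do not treat inertia, other viscosity profiles, or contact of $\Gamma$ with $\partial\Omega$, and we obtain no rate of convergence.

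The proof of Theorem 1.1 uses the relative energy of Fischer, Laux, and Simon [13]. Its use for (1.1) rests on three further steps.

1. We compare $\mathbf u_\varepsilon$ with $\chi(\varphi_\varepsilon)\mathbf v^++(1-\chi(\varphi_\varepsilon))\mathbf v^-$. The momentum of this field is affine in $\varphi_\varepsilon$, so it can be paired with the capillary force.
2. The fluidity $1/\nu_\varepsilon$ is not controlled by the energy, and the dissipation gives no uniform $L^2$-bound for $\mu$. We combine an identity for the volume of the layer with an approximate form of Modica's gradient bound [19]. The blow-up argument for the latter follows an idea of Chen [10].
3. The tangential stresses in the two phases and in the layer do not match. As in the work of Fischer and Hensel [12] on viscosity jumps, we approximate the interface by a graph. We then prove a trace estimate for the degenerate dissipation that tolerates the non-graphical part of the layer.

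**Outline.** Section 2 collects assumptions and tools. Section 3 discusses weak solutions and proves Proposition 1.3. Theorem 1.2 is proved in Section 4 and Theorem 1.1 in Section 5.

## 2. Preliminaries

### 2.1. Notation

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\langle f\rangle$ for the mean over $\Omega$. Integrals without a domain are taken over $\Omega$. The symmetric gradient is $\mathrm D$, the symmetric tensor product is $\odot$, and $(\nabla\mathbf B)_{il}=\partial_lB_i$. The spaces $H^1_{\mathbf n}$ and $W^{1,p}_{\mathbf n}$ consist of vector fields tangential to $\partial\Omega$, and $\Delta_N$ is the Neumann Laplacian. The functions $q,\chi,\nu_\varepsilon,\eta,m,\zeta$ are evaluated at $\varphi$ unless stated otherwise.

### 2.2. General Assumptions

- **(A1)** $\Omega$ is a bounded smooth domain, $\kappa>1$, $\gamma,\ell>0$, and $\nu,\eta,m\in C^\infty([-1,1])$ are positive.
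- **(A2)** $\theta_\varepsilon>0$ and $m_\varepsilon>0$ satisfy $\theta_\varepsilon=o(\varepsilon)$ and $m_\varepsilon=o(\varepsilon)$.
- **(A3)** $\varphi_{0,\varepsilon}\in H^1(\Omega)$, $|\varphi_{0,\varepsilon}|\le1$, $\varphi_{0,\varepsilon}\to\varphi^0(0)$ in $L^1(\Omega)$, and $E_\varepsilon(\varphi_{0,\varepsilon})\to\sigma|\Gamma(0)|$.

A solution of (1.3) is *regular* if $\Gamma(t)$ is nonempty and embedded in $\Omega$, and if $\Gamma,\mathbf v^\pm,p^\pm$, pulled back to the initial configuration, are $C^1$ in time with values in $C^{10}$ up to the boundaries. The number 10 is not optimized. Data satisfying (A3) are obtained by composing the profile $\sin(s/\varepsilon)$, continued by $\pm1$ for $|s|\ge\pi\varepsilon/2$, with the signed distance to $\Gamma(0)$.

### 2.3. Preliminary Results

**Korn type inequalities.** For $\mathbf z\in H^1(\Omega)^d$, see [21],

$$\|\mathbf z\|_{H^1}\le C\big(\|\mathrm D\mathbf z\|_2+\|\mathbf z\|_{L^2(\partial\Omega)}\big),\qquad \|\mathbf z\|_{d/(d-1)}\le C\big(\|\mathrm D\mathbf z\|_1+\|\mathbf z\|_{L^1(\partial\Omega)}\big).\tag{2.1}$$

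**Lipschitz truncation.** On a smooth closed hypersurface $\Gamma$, every $h_0\in W^{1,1}(\Gamma)$ admits a $1$-Lipschitz function $\tilde h$ with

$$|\{\tilde h\ne h_0\}|\le C\int_{\{|\nabla_\Gamma h_0|>c\}}|\nabla_\Gamma h_0|.\tag{2.2}$$

Here $c,C>0$ depend only on $\Gamma$. The maximal function proof of [14, Proposition A.1] applies on $\Gamma$.

**A gradient bound.** The following is the double obstacle version of Modica's inequality [19], with the compactness proof of [9].

**Lemma 2.1.** *Let $U\in C^1(\mathbb R^d)$ satisfy $|U|\le1$, $|\Delta U|\le5$, and $\Delta U=-U$ in $\{|U|<1\}$. Then $P:=|\nabla U|^2+U^2\le1$.*

*Proof.* The class of such $U$ is translation invariant and compact in $C^1_{\rm loc}$. Hence the supremum $P^*$ of $P$ over all points and all $U$ is attained. Suppose $P^*>1$. Near a point of $\{P=P^*\}$ we have $\nabla U\ne0$, hence $|U|<1$, and $U$ is smooth. There $\Delta P=2|\nabla^2U|^2-2U^2$ and $\nabla^2U\nabla U=\frac12\nabla P-U\nabla U$. It follows that

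$$\Delta P+2U|\nabla U|^{-2}\nabla U\cdot\nabla P\ge0 .$$

By the strong maximum principle, $\{P=P^*\}$ is open, so it equals $\mathbb R^d$. Then $|\nabla U|^2\ge P^*-1$ everywhere, and $U$ is unbounded along its gradient lines. This is a contradiction. ∎

## 3. Weak Solutions of the Diffuse Interface Model

### 3.1. Definition of Weak Solutions

Fix $r\in(\frac{2d}{d+2},\frac d{d-1})$. The dissipation is

$$\mathcal D=\int\Big(2\nu_\varepsilon|\mathrm D\mathbf u|^2+\varepsilon\eta(\operatorname{div}\mathbf u)^2+m_\varepsilon|\nabla\omega|^2+\frac m\varepsilon\omega^2\Big)+\gamma\int_{\partial\Omega}|\mathbf u|^2 .$$

**Definition 3.1.** A weak solution of (1.1) consists of

$$\mathbf u\in L^2(0,T;H^1_{\mathbf n}),\quad \omega\in L^2(0,T;H^1),\quad \mu\in L^2(0,T;L^r),\quad \varphi\in C_w([0,T];H^1)\cap L^2(0,T;W^{2,r}),$$

with $|\varphi|<1$ a.e., $\varphi(0)=\varphi_{0,\varepsilon}$, and the following properties. Equations (1.1b), (1.1d) and the Neumann condition for $\varphi$ hold almost everywhere. Equation (1.1c) holds weakly with its Neumann condition. For a.e. $t$,

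$$\int\mathbf S:\mathrm D\mathbf W+\gamma\int_{\partial\Omega}\mathbf u\cdot\mathbf W=\int\mu\operatorname{div}(\rho\mathbf W)\qquad\text{whenever }\rho\mathbf W\in W^{1,r'}_{\mathbf n}.\tag{3.1}$$

Finally, $E_\varepsilon(\varphi(t))+\int_0^t\mathcal D\le E_\varepsilon(\varphi_{0,\varepsilon})$ for all $t$.

By [5, Theorem 1.2 and Definition 6.1], such a solution exists whenever $\varphi_{0,\varepsilon}\in H^1$, $|\varphi_{0,\varepsilon}|\le1$ and $|\langle\varphi_{0,\varepsilon}\rangle|<1$. To translate the notation of [5], note that $\alpha=-1/\kappa$ there. Their modified chemical potential is $\alpha\omega$, their pressure is $\omega-\mu/\alpha$, and their mobilities are ours divided by $[1/\rho]^2$. The factor $\varepsilon$ in front of $\Delta\varphi$ is removed by dividing $\mu,\omega,\mathbf S,\gamma$ by $\varepsilon$.

**Lemma 3.2.** *For a.e. $t$ we have $\mu,\Psi'(\varphi)\in L^2$ and $\varphi\in H^2$, and (3.1) holds for all $\mathbf W\in H^1_{\mathbf n}$. For tangential $\mathbf W\in C^1(\overline\Omega)^d$,*

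$$\int\mu\,\mathbf W\cdot\nabla\varphi=\int(\varepsilon\nabla\varphi\otimes\nabla\varphi-e_\varepsilon\mathbf I):\nabla\mathbf W.\tag{3.2}$$

*Proof.* If $\mu\in L^p$ with $r\le p\le2$, then $\Psi'(\varphi)\in L^p$ and $\varphi\in W^{2,p}$. This follows by testing (1.1d) with bounded nondecreasing functions of $\Psi'(\varphi)$ and by elliptic regularity.

As in [1, 5], choose $\rho\mathbf W=\boldsymbol\psi:=\nabla\Delta_N^{-1}g$ in (3.1), with $g$ smooth and of mean zero. This gives

$$\Big|\int\mu g\Big|\le C\big(\|\mathbf S\|_2+\|\mathbf u\|_{L^2(\partial\Omega)}\big)\|\boldsymbol\psi\|_{H^1}+C\int|\mathbf S||\nabla\varphi||\boldsymbol\psi|.\tag{3.3}$$

Since $\nabla\varphi\in L^2$, we get $\mu\in L^p$ for all $p<d/(d-1)$. Hence $\nabla\varphi\in L^s$ for all $s<3$, and (3.3) gives $\mu\in L^p$ for all $p<2$. Then $\nabla\varphi\in L^3$, and (3.3) gives $\mu\in L^2$.

Now $\varphi\in H^2$, so multiplication by $\rho^{\pm1}$ is bounded on $H^1_{\mathbf n}$, and (3.1) extends by density. Identity (3.2) follows by integration by parts. ∎

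We also use a renormalized form of (1.1b). Let $g=g(t,x,s)$ be $C^1$, and put $\Pi=g-(\kappa+s)\partial_sg$. Both are evaluated at $s=\varphi$. Integration by parts gives

$$\int\Pi\operatorname{div}\mathbf W=-\int\mathbf W\cdot\nabla_xg-\int\partial_sg\,\operatorname{div}(\rho\mathbf W)\qquad(\mathbf W\in H^1_{\mathbf n}).\tag{3.4}$$

Since $\partial_t\varphi=-\operatorname{div}(\rho\mathbf u)\in L^2(0,T;L^{3/2})$, the chain rule and (3.4) yield

$$\frac{\mathrm d}{\mathrm dt}\int g=\int\big(\Pi\operatorname{div}\mathbf u+\partial_tg+\mathbf u\cdot\nabla_xg\big).\tag{3.5}$$

### 3.2. Proof of Proposition 1.3

The energy inequality and (2.1) bound $\mathbf u_\varepsilon$ in $L^2(0,T;H^1)$ and give $\int q^2\le C\varepsilon$. Choose a smooth $g_0$ with $g_0(\pm1)=0$ and $g_0'(\pm1)=-1/\rho_\pm$. Then $g_0(\varphi_\varepsilon)\to0$ and $g_0(\varphi_\varepsilon)-\rho g_0'(\varphi_\varepsilon)\to1$ in $L^2$. Integrating (3.5) in time with $g=b(t,x)g_0(s)$ and $b\in C_0^\infty((0,T)\times\Omega)$ gives $\iint b\operatorname{div}\mathbf u_\varepsilon\to0$. ∎

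## 4. Existence of Regular Solutions to the Sharp Interface Model

Since $[\rho]=2$, the interface conditions in (1.3) are equivalent to

$$\Sigma^\pm\mathbf n=\frac1\ell[\mathbf v]_\tau+\Big(k[\mathbf v]\cdot\mathbf n-\frac{\rho_\pm}2\sigma H\Big)\mathbf n,\qquad V=\frac12[\rho\mathbf v]\cdot\mathbf n.\tag{4.1}$$

*Proof of Theorem 1.2.* For fixed $\Gamma$, the Stokes equations with the first condition in (4.1) correspond to the bilinear form

$$\int_{\Omega^+\cup\Omega^-}2\nu_\pm\mathrm D\mathbf v:\mathrm D\mathbf w+\int_\Gamma\Big(\frac1\ell[\mathbf v]_\tau\cdot[\mathbf w]_\tau+k([\mathbf v]\cdot\mathbf n)([\mathbf w]\cdot\mathbf n)\Big)+\gamma\int_{\partial\Omega}\mathbf v\cdot\mathbf w$$

on piecewise $H^1$ fields tangential to $\partial\Omega$. It is coercive by Korn's inequality, because a piecewise rigid motion without jumps that vanishes on $\partial\Omega$ is zero. The piecewise divergence maps this space onto $L^2(\Omega)$, since every component of $\Omega\setminus\Gamma$ borders on $\Gamma$. So velocity and pressure are uniquely determined.

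Up to terms of lower order, the first condition in (4.1) prescribes the traction on each side separately. By elliptic regularity, the problem with general data therefore defines an isomorphism on $H^{s+1/2}(\Omega^\pm)^d\times H^{s-1/2}(\Omega^\pm)$ for every large $s$.

Write nearby interfaces as normal graphs of $h\in H^{s+1}(\Gamma_0)$, where $\Gamma_0=\Gamma(0)$. Pull the equations back using an extension of $h$ in $H^{s+3/2}(\Omega^\pm)$. The coefficients then lie in $H^{s+1/2}(\Omega^\pm)$ and the curvature in $H^{s-1}(\Gamma_0)$, and both depend smoothly on $h$. By the implicit function theorem, so does $(\mathbf v,p)$. The second condition in (4.1) becomes $\partial_th=\mathcal V(h)$, where $\mathcal V$ is a smooth map from a neighborhood of $0$ in $H^{s+1}(\Gamma_0)$ to $H^s(\Gamma_0)$.

We compute $\mathcal V'(0)$. The variations of the coefficients multiply the smooth solution at $h=0$. They give data that are one derivative more regular than required, and hence a compact contribution. The variation of $H$ is $\Delta_{\Gamma_0}h$ up to lower order. For the Stokes system, the map from normal traction to normal velocity is a pseudodifferential operator with principal symbol $1/(2\nu_\pm|\cdot|)$. Including the variation of the normal, we find

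$$\mathcal V'(0)=-\frac\sigma8\Big(\frac{\rho_+^2}{\nu_+}+\frac{\rho_-^2}{\nu_-}\Big)(-\Delta_{\Gamma_0})^{1/2}-\frac12[\rho\mathbf v]_\tau\cdot\nabla_{\Gamma_0}+\text{compact}.$$

The principal symbol has strictly negative real part. Thus $\mathcal V'(0)$ generates an analytic semigroup on $H^s$ with domain $H^{s+1}$, and so does $\mathcal V'(h)$ for small $h$. Under these conditions, [18, Theorem 8.1.1] provides a solution $h\in C([0,T];H^{s+1})\cap C^1([0,T];H^s)$ with $h(0)=0$. For large $s$ and small $T$, the corresponding solution of (1.3) is regular. ∎

**Remark 4.1.** Phase transition does occur in these solutions. Let $\Omega^+$ consist of two disjoint balls of different radii. If $j$ vanished, then $V$ would have mean zero on each sphere, so $\mathbf v=0$ by (1.4). Then $p^-$ would be constant, and (4.1) would force the two curvatures to be equal.

## 5. The Sharp Interface Limit

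We drop the index $\varepsilon$ from the solution. The proof involves a small parameter $\delta>0$, which tends to zero after $\varepsilon$. Constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of $\varepsilon$, $\delta$ and $t$. The symbol $o(1)$ denotes a quantity that tends to zero as $\varepsilon\to0$ for fixed $\delta$, uniformly in $t$. We always take $\varepsilon$ small depending on $\delta$.

We set $f=1/\nu_\varepsilon(\varphi)$. The definitions and the energy inequality give

$$1\lesssim f\lesssim1+\frac q\varepsilon\lesssim\frac1\varepsilon,\qquad \int\Big(\varepsilon|\nabla\varphi|^2+\frac{q^2}\varepsilon\Big)\lesssim1,\qquad\int f|\mathbf S|^2\lesssim\mathcal D .$$

### 5.1. Relative Energy and Comparison Velocity

Let $d_\Gamma$ be the signed distance to $\Gamma(t)$, positive in $\Omega^+$. Fix $L>0$ such that $\{|d_\Gamma|\le5L\}\subset\Omega$ is a tubular neighborhood for all $t$. Its points are written as $x=x'+s\mathbf n(x')$ with $x'\in\Gamma$. We take $\delta<\min\{L,\frac12\}$.

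Extend $\mathbf v^\pm$ and $p^\pm$ to $\Omega$ so that

$$\operatorname{div}\mathbf v^\pm=0\ \text{ in }\{|d_\Gamma|\le L\},\qquad \mathbf v^+=\mathbf v^-=\mathbf v\ \text{ in }\{|d_\Gamma|\ge2L\}.$$

To do so, take any extension, correct its normal component by integrating the divergence along normal lines, and then use a cutoff. Define

$$\mathbf w=\chi\mathbf v^++(1-\chi)\mathbf v^-,\qquad \mathbf B=\tfrac12(\rho_+\mathbf v^+-\rho_-\mathbf v^-),\qquad \mathbf M=\tfrac12(\rho_+\mathbf v^++\rho_-\mathbf v^-).$$

Then

$$\rho\mathbf w=\varphi\mathbf B+\mathbf M,\qquad \operatorname{div}(\rho\mathbf w)=\mathbf B\cdot\nabla\varphi+G,\qquad G:=(\varphi-\varphi^0)\operatorname{div}\mathbf B.\tag{5.1}$$

Both $\mathbf B$ and $\mathbf M$ are solenoidal in $\{|d_\Gamma|\le L\}$. With $\partial^{\mathbf B}_t=\partial_t+\mathbf B\cdot\nabla$, the mass balance in (1.3) gives

$$\partial_t^{\mathbf B}d_\Gamma=0\ \text{ on }\Gamma,\qquad \partial_t\varphi^0+\operatorname{div}(\varphi^0\mathbf B+\mathbf M)=0\ \text{ in }\Omega.\tag{5.2}$$

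Let $\boldsymbol\xi=\xi_0(d_\Gamma)\nabla d_\Gamma$ and $\vartheta=\vartheta_0(d_\Gamma)$. Here $\xi_0\ge0$ is smooth, even, nonincreasing in $|s|$ and supported in $(-L,L)$, with $cs^2\le1-\xi_0(s)\le Cs^2$ for $|s|\le L$. The function $\vartheta_0$ is smooth, odd, nondecreasing, equal to $s$ near $0$, and constant on $[L,\infty)$. With $\mathbf y=\varepsilon\nabla\varphi-q\boldsymbol\xi$, the relative energy is

$$\mathcal E=\int\frac{|\mathbf y|^2+q^2(1-|\boldsymbol\xi|^2)}{2\varepsilon}+\int|\varphi-\varphi^0||\vartheta| .$$

It is bounded, and $\|\varphi-\varphi^0\|_1\lesssim\mathcal E^{1/2}$.

Let $\psi(s)=\int_0^sq$. The first integrand in $\mathcal E$ equals $\frac\varepsilon2|\nabla\varphi|^2+\frac{q^2}{2\varepsilon}-\boldsymbol\xi\cdot\nabla\psi(\varphi)$. Since $|\psi(s)-\frac\sigma2s|\lesssim q(s)^2$, we obtain

$$\mathcal E=E_\varepsilon(\varphi)+\int(\varphi a+\varphi^0\vartheta)+o(1),\qquad a:=\frac\sigma2\operatorname{div}\boldsymbol\xi-\vartheta.\tag{5.3}$$

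As $\int\varphi^0\operatorname{div}\boldsymbol\xi=-2|\Gamma|$, assumption (A3) gives $\mathcal E(0)\to0$.

Fix $c_*>0$ such that $\|\varphi-\varphi^0\|_1\le c_*$ implies $\int\varphi\operatorname{div}\boldsymbol\xi\le-|\Gamma|$. Let $[0,T_\varepsilon]\subset[0,T]$ be the maximal interval on which $\|\varphi-\varphi^0\|_1\le c_*$. Below we consider only times $t\le T_\varepsilon$ at which Lemma 3.2 applies.

Velocities are measured by

$$\|\mathbf z\|_\varepsilon^2=\int\nu_\varepsilon|\mathrm D\mathbf z|^2+\int_{\partial\Omega}|\mathbf z|^2 .$$

By (2.1) and the Cauchy–Schwarz inequality,

$$\|\mathbf z\|_{d/(d-1)}+\|\mathrm D\mathbf z\|_1\lesssim\Big(\int f\Big)^{1/2}\|\mathbf z\|_\varepsilon.\tag{5.4}$$

### 5.2. A Priori Estimates

**Lemma 5.1.** *For every $\beta\in(0,\frac12]$,*

$$\int_{\{q\ge\beta\}}\Big(\frac1\varepsilon-\varepsilon|\nabla\varphi|^2-\frac{q^2}\varepsilon\Big)+\frac1{2\beta}\int_{\{q<\beta\}}\Big(\frac{\varepsilon|\nabla\varphi|^2}q+\frac q\varepsilon\Big)\le\frac C\beta\Big(\varepsilon^{1/4}\|\mu\|_{4/3}+\frac{\theta_\varepsilon}\varepsilon\Big).$$

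*Proof.* Test (1.1d) with $g(\varphi)=-\varphi\min\{1,q/\beta\}$. To justify this, first replace $q$ by $(q-\iota)_+$ and let $\iota\downarrow0$ using Fatou's lemma. We get

$$\int\Big(\varepsilon g'|\nabla\varphi|^2-\frac{\varphi g}\varepsilon\Big)\le\int\mu g-\frac{\theta_\varepsilon}\varepsilon\int\Psi'g .$$

Where $q>\beta$, we have $g'=-1$ and $-\varphi g=1-q^2$. Where $q<\beta$, we have $g'=(1-2q^2)/(q\beta)\ge1/(2q\beta)$ and $-\varphi g\ge q/(2\beta)$. Finally, $|g|\le q/\beta$, $\|q\|_4\lesssim\varepsilon^{1/4}$, and $q\Psi'$ is bounded. ∎

**Lemma 5.2.** *Let $\mathcal A=\int(\varepsilon|\nabla\varphi|^2/q+q/\varepsilon)$. Then*

$$\mathcal A+\int f+\int\nu_\varepsilon|\nabla\varphi|^2\lesssim1+\varepsilon^{1/2}\mathcal D,\qquad \|\mu\|_{4/3}\lesssim1+\mathcal D^{1/2}(1+\mathcal A^{1/2}).$$

*Proof.* Since $\nu_\varepsilon\lesssim\varepsilon/q$, we have $\int f+\int\nu_\varepsilon|\nabla\varphi|^2\lesssim1+\mathcal A$. In particular, $\int|\mathbf S||\nabla\varphi|\lesssim\mathcal D^{1/2}(1+\mathcal A^{1/2})$. Using $W^{1,4}\hookrightarrow L^\infty$ in (3.3) gives

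$$\|\mu-\langle\mu\rangle\|_{4/3}\lesssim\mathcal D^{1/2}(1+\mathcal A^{1/2}).$$

For the mean value we argue as in [10]. Taking $\mathbf W=\boldsymbol\xi$ in (3.1) and (3.2) gives $|\int\mu\rho\operatorname{div}\boldsymbol\xi|\lesssim1+\mathcal D^{1/2}$. Since $\int\rho\operatorname{div}\boldsymbol\xi\le-|\Gamma|$, the bound for $\mu$ follows.

Lemma 5.1 with $\beta=\frac12$ shows that $\mathcal A$ is finite and $\mathcal A\lesssim1+\varepsilon^{1/4}\|\mu\|_{4/3}$. Insert the bound for $\mu$ and apply Young's inequality. ∎

### 5.3. Structure of the Transition Layer

In Subsections 5.3–5.5 we fix a time at which $\mathcal D\le\Lambda$. The constant $\Lambda$ will be chosen in Step 1 of Subsection 5.6, independently of $\varepsilon$ and $\delta$. Thus

$$\|\mu\|_{4/3}+\int f\lesssim1 .$$

We abbreviate $\mathcal X=\mathcal E+\delta+o(1)$.

Split $\Omega$ into the core $\mathcal C=\{q\ge\delta\}$ and the tails $\mathcal T=\{q<\delta\}$. Note that $|\mathcal C|\lesssim\varepsilon/\delta^2$. On $\mathcal C$ put $\mathbf Z=\varepsilon\nabla\varphi/q$, and define

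$$\mathfrak m=\frac{1_{\mathcal C}}\varepsilon(|\mathbf Z|^2-1)_+,\qquad \mathfrak x=\frac{1_{\mathcal C}}\varepsilon(1-\boldsymbol\xi\cdot\mathbf Z)+\mathfrak m .$$

Because $|\boldsymbol\xi|\le1$, we have on $\mathcal C$

$$2\varepsilon\mathfrak x\ge|\mathbf Z-\boldsymbol\xi|^2+1-|\boldsymbol\xi|^2,\qquad \varepsilon\mathfrak x\ge|1-\boldsymbol\xi\cdot\mathbf Z|.\tag{5.5}$$

**Lemma 5.3.** $\int\mathfrak m=o(1)$.

*Proof.* By maximal monotonicity, see [5, Subsection 2.3], the Neumann problem

$$-\varepsilon^2\Delta\hat\varphi+\hat\varphi+\theta_\varepsilon\Psi'(\hat\varphi)=2\varphi$$

has a solution $\hat\varphi\in H^2$ with $|\hat\varphi|<1$. The maximum principle gives $\theta_\varepsilon|\Psi'(\hat\varphi)|\le2$, and so $|\varepsilon^2\Delta\hat\varphi|\le5$. Hence $\hat\varphi$ is bounded in $C^{1,1/2}$ in the variable $x/\varepsilon$, up to the boundary.

The function $\varphi$ solves the same equation with right-hand side $2\varphi+\varepsilon\mu$. For $e=\varphi-\hat\varphi$, monotonicity and $|e|\le2$ give

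$$\|\varepsilon\nabla e\|_2^2+\|e\|_2^2\le\varepsilon\|\mu\|_{4/3}\|e\|_4\lesssim\varepsilon\|e\|_2^{1/2}.$$

The left-hand side is therefore $O(\varepsilon^{4/3})$.

Let $\hat P=\varepsilon^2|\nabla\hat\varphi|^2+\hat\varphi^2$, which is bounded. We claim that for each $\iota>0$ there are $R,\iota'>0$ such that, for small $\varepsilon$,

$$\varepsilon^{-d}\int_{\Omega\cap B_{R\varepsilon}(x)}e^2\le\iota'\quad\Longrightarrow\quad\hat P(x)\le1+\iota .$$

If not, rescale a sequence of counterexamples with $R\to\infty$ and $\iota',\varepsilon\to0$ around the points $x$. We have $-\varepsilon^2\Delta\hat\varphi-\hat\varphi+\theta_\varepsilon\Psi'(\hat\varphi)=2e$ and $\theta_\varepsilon\to0$. So a subsequence converges in $C^1_{\rm loc}$ to a function as in Lemma 2.1. It is defined either on $\mathbb R^d$ or on a half-space with Neumann condition, and in the second case we reflect it evenly. At the origin it has $P\ge1+\iota$, contradicting Lemma 2.1.

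By the claim and Fubini's theorem, $|\{\hat P>1+\iota\}|\le C_\iota\|e\|_2^2=O(\varepsilon^{4/3})$. On $\mathcal C$,

$$\delta^2(|\mathbf Z|^2-1)_+\le(\varepsilon^2|\nabla\varphi|^2+\varphi^2-1)_+\le(\hat P-1)_++C\big(|e|+|\varepsilon\nabla e|+|\varepsilon\nabla e|^2\big).$$

Integrating over $\mathcal C$ gives $\int\mathfrak m\le C\delta^{-4}\iota+o(1)$. As $\iota$ is arbitrary, the lemma follows. ∎

Let $A=\arccos\delta\in[1,\frac\pi2]$, and let $\Phi$ be $\arcsin\varphi$ truncated at $\pm A$. Then $\nabla\Phi=1_{\mathcal C}\mathbf Z/\varepsilon$. Define the defect density

$$\mathfrak d=\mathfrak x+1_{\mathcal T}\Big(\frac{\varepsilon|\nabla\varphi|^2}q+\frac q\varepsilon\Big)+|\varphi-\varphi^0||\vartheta| .$$

**Lemma 5.4.** *We have $\int\mathfrak d\lesssim\mathcal X$. Moreover, pointwise,*

$$\frac{|\mathbf y|^2}{\varepsilon q}+\frac{q|\mathbf y\cdot\boldsymbol\xi|}\varepsilon\lesssim\mathfrak d,\qquad f\lesssim1+\frac{1_{\mathcal C}}\varepsilon+\mathfrak d,\qquad \frac{1_{\mathcal C}}\varepsilon\le\mathfrak d\ \text{ in }\{|d_\Gamma|\ge L\}.\tag{5.6}$$

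*Proof.* On $\mathcal T$ we have $|2\psi(\varphi)-\Phi|\lesssim\delta$, and $|\mathcal C|=o(1)$. Integration by parts therefore gives

$$\int\Big(\varepsilon|\nabla\varphi|^2+\frac{q^2}\varepsilon\Big)\le2\mathcal E+2\int\boldsymbol\xi\cdot\nabla\psi(\varphi)\le2\mathcal E+\int_{\mathcal C}\frac{\boldsymbol\xi\cdot\mathbf Z}\varepsilon+C\delta+o(1).$$

Combine this with Lemma 5.1 for $\beta=\delta$ and with Lemma 5.3. The result is

$$\int\mathfrak x+\frac1{2\delta}\int_{\mathcal T}\Big(\frac{\varepsilon|\nabla\varphi|^2}q+\frac q\varepsilon\Big)\le2\mathcal E+C\delta+o(1).$$

Both terms on the left are nonnegative, which proves the integral bound. On $\mathcal C$, (5.6) follows from $\mathbf y=q(\mathbf Z-\boldsymbol\xi)$ and (5.5). On $\mathcal T$, it follows from $|\mathbf y|\le\varepsilon|\nabla\varphi|+q$. ∎

### 5.4. Approximation by a Graph and a Trace Estimate

For $x'\in\Gamma$, consider the segment $\{x'+s\mathbf n:|s|<4L\}$. Let $I(x')$ be the set of $s$ for which the point lies in $\mathcal C$, and put $b(x')=\int_{-4L}^{4L}\mathfrak d\,\mathrm ds$. Then $\int_\Gamma b\lesssim\mathcal X$.

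On almost every segment, $\int\xi_0\partial_s\Phi\,\mathrm ds=-\int\xi_0'\Phi\,\mathrm ds\le2A$. The definition of $\mathfrak x$ and (5.6) therefore give

$$\frac{|I|}\varepsilon+\int\mathfrak m\,\mathrm ds\le2A+b,\qquad |\partial_s\Phi|\le\frac{1_I}\varepsilon+\mathfrak m,\qquad \int f\,\mathrm ds\lesssim1+b.\tag{5.7}$$

Given $h:\Gamma\to[-L,L]$, let $\Omega_h^0=\{x'+s\mathbf n:|s-h(x')|<\delta\}$. Let $\Omega_h^\pm$ be the parts of $\Omega$ on its two sides, so that $\Omega_h^\pm$ and $\Omega^\pm$ agree in $\{|d_\Gamma|>2L\}$. The exceptional set is

$$\Xi=\bigcup_\pm\Big(\Omega_h^\pm\setminus\{q<\delta,\ \pm\varphi>0\}\Big).$$

**Lemma 5.5.** *There is a $1$-Lipschitz function $h:\Gamma\to[-L,L]$ with*

$$\int_\Gamma(h^2+|\nabla_\Gamma h|^2)+\int_\Xi f\lesssim\mathcal X .$$

*Proof.* Put $h_0(x')=-\frac1{2A}\int_{-4L}^{4L}\Phi\,\mathrm ds$. The tangential part of $\mathbf Z$ is bounded by $|\mathbf Z-\boldsymbol\xi|$. So (5.5) and (5.7) give

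$$|\nabla_\Gamma h_0|\lesssim\big(b\,|I|/\varepsilon\big)^{1/2}\lesssim b^{1/2}+b.\tag{5.8}$$

Consider a segment with $b\le b_0$, where $b_0<1$ is a small constant. Then $|I|\le5\varepsilon$. Since $\int|\varphi-\varphi^0||\vartheta|\,\mathrm ds\le b_0$, the function $\Phi$ takes the value $-A$ somewhere in $(-4L,-L)$ and the value $A$ somewhere in $(L,4L)$. Hence there is an interval $J=(s_-,s_+)\subset I$ with $\Phi(s_\pm)=\pm A$.

By (5.7), $|J|/\varepsilon+\int_J\mathfrak m\,\mathrm ds\ge2A$. Subtracting this from the first inequality in (5.7), we find that

$$|I\setminus J|\le\varepsilon b,\quad\text{and the variation of }\Phi\text{ outside }J\text{ is at most }b<A .$$

Consequently $\Phi=A\operatorname{sign}(s-s_+)$ outside $I$, and so $|h_0-s_+|\le5\varepsilon$. Between $0$ and $s_+$ we have $|\varphi-\varphi^0|\ge1$ outside $I$. This gives $h_0^2\lesssim b+\varepsilon$. In particular, $|h_0|\le L$ if $b_0$ is small.

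Let $h$ be the function $\tilde h$ from (2.2), truncated at $\pm L$. By (5.8), $|\nabla_\Gamma h_0|\lesssim b$ wherever $|\nabla_\Gamma h_0|>c$. Hence the set $\mathcal B=\{b>b_0\}\cup\{h\ne h_0\}$ has measure $|\mathcal B|\lesssim\mathcal X$. Outside $\mathcal B$ we have $h^2+|\nabla_\Gamma h|^2\lesssim b+\varepsilon$ almost everywhere. On $\mathcal B$ this quantity is bounded. This proves the estimate for $h$.

The segments over $\mathcal B$ contribute at most $C\int_{\mathcal B}(1+b)\lesssim\mathcal X$ to $\int_\Xi f$. On every other segment, $J\subset(h-\delta,h+\delta)$, so $\Xi$ meets the segment only in $I\setminus J$. Its contribution is thus at most $Cb$. Finally, $1_\Xi f\lesssim\mathfrak d$ in $\{|d_\Gamma|\ge4L\}$ by (5.6). ∎

**Lemma 5.6.** *Let $\mathbf z\in H^1(\Omega)^d$, and let $\hat h:\Gamma\to[-2L,2L]$ be $1$-Lipschitz. If $g$ is a function on $\Gamma$ with $|g|\lesssim1$, then*

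$$\int_\Gamma|g(x')|\,|\mathbf z(x'+\hat h(x')\mathbf n)|\lesssim\big(\|g\|^2_{L^2(\Gamma)}+\mathcal X\big)^{1/2}\|\mathbf z\|_\varepsilon .$$

*If $g$ is a function on $\Omega$ with $|g|\lesssim1$ and support in $\{|d_\Gamma|\le2L\}$, then $\int|g||\mathbf z|\lesssim(\|g\|_2^2+\mathcal X)^{1/2}\|\mathbf z\|_\varepsilon$.*

*Proof.* We may assume that $\mathbf z$ is smooth. For $x=x'+\hat h(x')\mathbf n$, consider the cone

$$\mathcal K(x)=\{x+\tau\mathbf e:\ 0<\tau<c,\ |\mathbf e|=1,\ |\mathbf e-\mathbf n(x')|<c\}.$$

The derivative of $\mathbf e\cdot\mathbf z$ in the direction $\mathbf e$ is $\mathbf e\cdot\mathrm D\mathbf z\,\mathbf e$. Integrating along rays and averaging over $\mathbf e$ and $\tau\in(c/2,c)$ gives the classical bound

$$|\mathbf z(x)|\lesssim\int_{\mathcal K(x)}\frac{|\mathrm D\mathbf z(y)|}{|x-y|^{d-1}}\,\mathrm dy+\|\mathbf z\|_1 .$$

If $c$ is small, every $y\in\mathcal K(x)$ satisfies $d_\Gamma(y)-d_\Gamma(x)\ge\frac12|x-y|$ and $\operatorname{dist}_\Gamma(x',y')\le\frac14|x-y|$. Therefore

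$$\tfrac14|x-y|\le d_\Gamma(y)-\hat h(y')\le2|x-y| .$$

For fixed $y$, it follows that

$$\int_{\{x':\,y\in\mathcal K(x)\}}|g(x')||x-y|^{1-d}\lesssim\mathcal Mg(y'),$$

where $\mathcal M$ is the Hardy–Littlewood maximal operator on $\Gamma$. By Fubini's theorem, (5.4) and (5.7), the integral in the lemma is bounded by a constant times

$$\int_{\{|d_\Gamma|<4L\}}|\mathrm D\mathbf z|\,\mathcal Mg(y')\,\mathrm dy+\|g\|_{L^1(\Gamma)}\|\mathbf z\|_1\lesssim\Big(\int_\Gamma(1+b)(\mathcal Mg)^2+\|g\|_{L^2(\Gamma)}^2\Big)^{1/2}\|\mathbf z\|_\varepsilon .$$

The first claim follows because $\mathcal M$ is bounded on $L^2(\Gamma)$ and on $L^\infty(\Gamma)$. For the second claim, apply the first with $\hat h\equiv s$ and integrate in $s$. ∎

### 5.5. Consistency Estimates

Choose $q_\delta\in C_0^\infty(-1,1)$ with $0\le q_\delta\le q$ and $q_\delta=q$ where $q\ge\delta$. The quantities $\omega$ and $\mathbf S$ will be compared with

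$$\omega_{\mathbf w}=-\frac{\chi'q_\delta}m\,[\mathbf v]\cdot\boldsymbol\xi,\qquad \mathbf S_{\mathbf w}=2\nu_\varepsilon\mathrm D\mathbf w+(\varepsilon\eta\operatorname{div}\mathbf w-\omega_{\mathbf w})\mathbf I .$$

The bulk pressures are missing from $\mathbf S_{\mathbf w}$, and we supply them through (3.5). Let $\lambda_\pm:[-1,1]\to[0,1]$ be smooth, supported in $\{q<\delta,\ \pm s>0\}$, and equal to $1$ on $\{q\le\delta/2,\ \pm s>0\}$. For all $t$, define

$$\Pi_0(t,x,s)=\big((\zeta\chi'q_\delta)(s)-k_1\big)[\mathbf v]\cdot\boldsymbol\xi+\sum_\pm\lambda_\pm(s)\big(p^\pm+\rho_\pm a+k_1[\mathbf v]\cdot\boldsymbol\xi\big).$$

Since $\int_{-1}^1\chi'=1$, the definition of $k_1$ gives $\int_{-1}^1\Pi_0\chi'\,\mathrm ds=O(\delta)$. Put

$$\Pi=\Pi_0-\int_{-1}^1\Pi_0\chi'\,\mathrm ds,\qquad g(t,x,s)=-(\kappa+s)\int_{-1}^s\frac{\Pi(t,x,s')}{(\kappa+s')^2}\,\mathrm ds'.$$

Then $\Pi=g-(\kappa+s)\partial_sg$. Because $\chi'$ is a multiple of $(\kappa+s)^{-2}$, the function $g$ vanishes at $s=\pm1$. Hence, uniformly in $\delta$,

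$$|\Pi|+|\partial_sg|\lesssim1,\qquad |g|+|\partial_tg|+|\nabla_xg|\lesssim q^2.\tag{5.9}$$

**Lemma 5.7.** *For all $\mathbf z\in H^1_{\mathbf n}$, the expression*

$$\mathcal L(\mathbf z)=\int(\mathbf S_{\mathbf w}-\Pi\mathbf I):\mathrm D\mathbf z+\gamma\int_{\partial\Omega}\mathbf v\cdot\mathbf z-\int\rho\,\mathbf z\cdot\nabla a$$

*satisfies $|\mathcal L(\mathbf z)|\lesssim\mathcal X^{1/2}\|\mathbf z\|_\varepsilon$.*

*Proof.* Define

$$\mathbf T^\pm=\Sigma^\pm-\rho_\pm a\mathbf I,\qquad \mathbf T^0=\frac2\ell[\mathbf v]\odot\boldsymbol\xi+k_1([\mathbf v]\cdot\boldsymbol\xi)\mathbf I .$$

On $\Gamma$ we have $a=-\frac\sigma2H$. Thus the first condition in (4.1) says exactly that

$$\mathbf T^+\mathbf n=\mathbf T^0\mathbf n=\mathbf T^-\mathbf n\quad\text{on }\Gamma.\tag{5.10}$$

Let $h$ be as in Lemma 5.5, and let $\mathbf T_h=\mathbf T^i$ on $\Omega_h^i$ for $i\in\{+,0,-\}$.

*Step 1: we show that $\int f|\mathbf S_{\mathbf w}-\Pi\mathbf I-\mathbf T_h|^2\lesssim\mathcal X$.* Put $\Theta=\ell\nu_\varepsilon\chi'q/\varepsilon=1-\nu_\varepsilon/\nu(\varphi)\in[0,1]$. From $\varepsilon\nabla\chi(\varphi)=\chi'(q\boldsymbol\xi+\mathbf y)$ we obtain

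$$\mathbf S_{\mathbf w}=2\nu_\varepsilon\big(\chi\mathrm D\mathbf v^++(1-\chi)\mathrm D\mathbf v^-\big)+\frac{2\Theta}\ell[\mathbf v]\odot\boldsymbol\xi+\zeta\chi'q_\delta([\mathbf v]\cdot\boldsymbol\xi)\mathbf I+O\Big(\frac{\nu_\varepsilon|\mathbf y|}\varepsilon+\delta\Big).$$

The remainder and $\Pi-\Pi_0$ contribute $O(\mathcal X)$, by (5.6), $\nu_\varepsilon\lesssim\varepsilon/q$ and $\int f\lesssim1$. Let $\mathbf R$ be the sum of the three explicit terms minus $\Pi_0\mathbf I+\mathbf T_h$. It is bounded, and we estimate it on three sets.

- On $\Xi$ and on $\Omega_h^0\cap\mathcal T$, the integral of $f$ is $O(\mathcal X)$. This follows from Lemma 5.5, (5.6) and $|\Omega_h^0|\lesssim\delta$.
- On $\Omega_h^0\cap\mathcal C$, we have $\lambda_\pm=0$ and $|\mathbf R|\lesssim\nu_\varepsilon$. The contribution is $O(|\mathcal C|)=o(1)$.
- On $\Omega_h^\pm\setminus\Xi$, we have $|\mathbf R|\lesssim\Theta+\delta+1_{\{q>\delta/2\}}$. On this set $f\Theta^2\lesssim q/\varepsilon\le\mathfrak d$ and $f\lesssim1+\mathfrak d$. Since $|\{q>\delta/2\}|=o(1)$, the contribution is $O(\mathcal X)$.

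*Step 2.* By Step 1 we may replace $\mathbf S_{\mathbf w}-\Pi\mathbf I$ by $\mathbf T_h$ in $\mathcal L$. Integrate by parts on each $\Omega_h^i$. The terms on $\partial\Omega$ cancel by the boundary condition for $\mathbf v$.

On the graphs of $h\pm\delta$, the jump of the traction of $\mathbf T_h$ is $O(|h|+|\nabla_\Gamma h|+\delta)$ by (5.10). Lemmas 5.5 and 5.6 bound these surface integrals by $C\mathcal X^{1/2}\|\mathbf z\|_\varepsilon$.

The remaining volume term is $-\int\mathbf g\cdot\mathbf z$, where $\mathbf g$ is bounded and supported in $\{|d_\Gamma|\le2L\}$. On $\Omega_h^\pm$,

$$\mathbf g=\operatorname{div}\Sigma^\pm+(\rho-\rho_\pm)\nabla a=O(|h|+\delta+1_\Xi),$$

because $\operatorname{div}\Sigma^\pm=0$ in $\Omega^\pm$. Together with $|\Omega_h^0|\lesssim\delta$, this gives $\|\mathbf g\|_2^2\lesssim\mathcal X$. The second part of Lemma 5.6 finishes the proof. ∎

**Lemma 5.8.** *The expression*

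$$\mathcal I=-\int\mu\mathbf B\cdot\nabla\varphi+\int(\varphi\,\partial_ta+\rho\mathbf w\cdot\nabla a)+\frac{\mathrm d}{\mathrm dt}\int\varphi^0\vartheta$$

*satisfies $|\mathcal I|\lesssim\mathcal X$.*

*Proof.* By (5.1) and (5.2), the terms containing $\vartheta$ add up to $\int(\varphi^0-\varphi)\partial_t^{\mathbf B}\vartheta$. This is $O(\mathcal E)$, since $|\partial_t^{\mathbf B}\vartheta|\lesssim|\vartheta|$.

Put $\mathbf N=\partial_t^{\mathbf B}\boldsymbol\xi+(\nabla\mathbf B)^{\mathrm T}\boldsymbol\xi$. As $\mathbf B$ and $\mathbf M$ are solenoidal on the support of $\boldsymbol\xi$, the terms containing $\operatorname{div}\boldsymbol\xi$ add up to

$$\frac\sigma2\int\varphi\,\partial_t^{\mathbf B}\operatorname{div}\boldsymbol\xi=\frac\sigma2\int\varphi\operatorname{div}(\mathbf N-2\mathrm D\mathbf B\,\boldsymbol\xi)=-\int q\nabla\varphi\cdot(\mathbf N-2\mathrm D\mathbf B\,\boldsymbol\xi)+O(\varepsilon).$$

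For the term containing $\mu$ we use (3.2). Here $\int e_\varepsilon\operatorname{div}\mathbf B=O(\mathcal X)$, because $\boldsymbol\xi=0$ on the support of $\operatorname{div}\mathbf B$. Now insert $\varepsilon\nabla\varphi=\mathbf y+q\boldsymbol\xi$ and $\boldsymbol\xi\cdot\mathbf N=\frac12\partial_t^{\mathbf B}|\boldsymbol\xi|^2+\boldsymbol\xi\cdot\mathrm D\mathbf B\,\boldsymbol\xi$. This yields

$$\mathcal I=-\frac1\varepsilon\int\Big(\mathbf y\cdot\mathrm D\mathbf B\,\mathbf y+q\,\mathbf y\cdot\mathbf N+\frac{q^2}2\partial_t^{\mathbf B}|\boldsymbol\xi|^2\Big)+O(\mathcal X).$$

By (5.2), $|\partial_t^{\mathbf B}|\boldsymbol\xi|^2|\lesssim1-|\boldsymbol\xi|^2$. Moreover, $\mathbf N=\nabla(\partial_t^{\mathbf B}d_\Gamma)$ on $\Gamma$, and this vector is normal to $\Gamma$. So $|\mathbf N-(\mathbf N\cdot\boldsymbol\xi)\boldsymbol\xi|\lesssim(1-|\boldsymbol\xi|^2)^{1/2}$. Therefore

$$|\mathcal I|\lesssim\mathcal X+\frac1\varepsilon\int q|\mathbf y\cdot\boldsymbol\xi|\lesssim\mathcal X$$

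by Lemma 5.4. ∎

### 5.6. Proof of Theorem 1.1

Put $\mathbf z=\mathbf u-\mathbf w$. By (5.3) and (5.9),

$$E_\varepsilon(\varphi)+\int(\varphi a+\varphi^0\vartheta+g)=\mathcal E+o(1).$$

The energy inequality, (1.1b) and (3.5) therefore give $\mathcal E(t)\le\mathcal E(0)+\int_0^t\mathcal R+o(1)$ for all $t$, where

$$\mathcal R=-\mathcal D+\int(\varphi\,\partial_ta+\rho\mathbf u\cdot\nabla a)+\frac{\mathrm d}{\mathrm dt}\int\varphi^0\vartheta+\int(\Pi\operatorname{div}\mathbf u+\partial_tg+\mathbf u\cdot\nabla_xg).$$

We claim that, for a.e. $t\le T_\varepsilon$,

$$\mathcal R\le-c\|\mathbf z\|_\varepsilon^2+C\mathcal X.\tag{5.11}$$

*Step 1: large dissipation.* By (5.4), (5.9) and Lemma 5.2,

$$\mathcal R\le-\mathcal D+C\big(1+\mathcal D^{1/2}+\varepsilon^{1/4}\mathcal D\big),\qquad \|\mathbf z\|_\varepsilon^2\lesssim1+\mathcal D .$$

These constants do not depend on $\Lambda$, $\delta$ or $\varepsilon$. We fix $\Lambda$ so large that (5.11) holds whenever $\mathcal D>\Lambda$ and $\varepsilon$ is small. In Steps 2–4 we assume $\mathcal D\le\Lambda$.

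*Step 2: correction of the test function.* The function $G$ in (5.1) is bounded and vanishes in $\{|d_\Gamma|\le L\}$, so $\|G\|_1\lesssim\mathcal E$. Let $\mathbf Y=\nabla\Delta_N^{-1}(G-\langle G\rangle)$. Then $\|\mathbf Y\|_{H^1}^2\lesssim\mathcal E$ and $\|\mathbf Y\|_\infty\lesssim1$.

Put $\mathbf z'=\mathbf Y/\rho$. By (5.6), $\nu_\varepsilon|\nabla\varphi|^2\lesssim\mathfrak d+1_{\mathcal C}/\varepsilon$. Using (5.7) and the one-dimensional Sobolev inequality on the normal segments, we obtain

$$\|\mathbf z'\|_\varepsilon^2\lesssim\|\mathbf Y\|_{H^1}^2+\int\mathfrak d+\int_\Gamma(1+b)\sup_{|s|<4L}|\mathbf Y|^2\lesssim\mathcal X.\tag{5.12}$$

The field $\tilde{\mathbf w}=\mathbf w-\mathbf z'\in H^1_{\mathbf n}$ is bounded and satisfies $\operatorname{div}(\rho\tilde{\mathbf w})=\mathbf B\cdot\nabla\varphi+\langle G\rangle$. Set $\tilde{\mathbf z}=\mathbf u-\tilde{\mathbf w}=\mathbf z+\mathbf z'$.

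*Step 3: the relative energy identity.* Testing (1.1c) with $\omega$ shows that $\mathcal D=\int\mathbf S:\mathrm D\mathbf u+\gamma\int_{\partial\Omega}|\mathbf u|^2$. So (3.1) with $\mathbf W=\tilde{\mathbf w}$ gives

$$-\mathcal D=-\int\mathbf S:\mathrm D\tilde{\mathbf z}-\gamma\int_{\partial\Omega}\mathbf u\cdot\tilde{\mathbf z}-\int\mu\mathbf B\cdot\nabla\varphi-\langle G\rangle\int\mu .$$

Insert this into $\mathcal R$, and use $\mathbf u=\tilde{\mathbf z}+\tilde{\mathbf w}$ and $\mathbf w=\mathbf v$ on $\partial\Omega$. We find

$$\begin{aligned}\mathcal R={}&-\int(\mathbf S-\mathbf S_{\mathbf w}):\mathrm D\tilde{\mathbf z}-\gamma\int_{\partial\Omega}\mathbf z\cdot\tilde{\mathbf z}-\mathcal L(\tilde{\mathbf z})+\mathcal I\\&-\langle G\rangle\int\mu-\int\mathbf Y\cdot\nabla a+\int\Pi\operatorname{div}\tilde{\mathbf w}+\int(\partial_tg+\mathbf u\cdot\nabla_xg).\end{aligned}\tag{5.13}$$

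The second line is $O(\mathcal X)$. Its first two terms are $O(\|G\|_1)$, since $\|\mu\|_1\lesssim1$ and $-\int\mathbf Y\cdot\nabla a=\int a(G-\langle G\rangle)$. For the third, (3.4) and (5.9) give

$$\int\Pi\operatorname{div}\tilde{\mathbf w}=\int\big((\mathbf B-\tilde{\mathbf w})\cdot\nabla_xg+g\operatorname{div}\mathbf B\big)-\langle G\rangle\int\partial_sg=O(\varepsilon+\mathcal E).$$

The last term is bounded by $C\varepsilon+C\|\mathbf u\|_{d/(d-1)}\|q^2\|_d$, which is $o(1)$ by (5.4).

*Step 4: the relative dissipation.* With $\omega'=\omega-\omega_{\mathbf w}$, we have

$$\mathbf S-\mathbf S_{\mathbf w}=2\nu_\varepsilon\mathrm D\mathbf z+(\varepsilon\eta\operatorname{div}\mathbf z-\omega')\mathbf I .$$

Testing (1.1c) with $\omega'$ gives

$$\int\omega'\operatorname{div}\mathbf z=-m_\varepsilon\int\nabla\omega\cdot\nabla\omega'-\int\frac m\varepsilon\omega'^2-\int\omega'\Big(\frac m\varepsilon\omega_{\mathbf w}+\operatorname{div}\mathbf w\Big).$$

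The first term is at most $\frac14m_\varepsilon\|\nabla\omega_{\mathbf w}\|_2^2\le C_\delta m_\varepsilon/\varepsilon=o(1)$ by (A2). The bracket in the last term is $O\big(1+(1_{\mathcal T}q+|\mathbf y|)/\varepsilon\big)$, so its squared $L^2$-norm is $O(\mathcal X/\varepsilon)$. Hence

$$\int\omega'\operatorname{div}\mathbf z\le-\frac c\varepsilon\|\omega'\|_2^2+C\mathcal X .$$

Since $\varepsilon\lesssim\nu_\varepsilon$, the first two terms of (5.13) are therefore at most

$$-c\Big(\|\mathbf z\|_\varepsilon^2+\frac1\varepsilon\|\omega'\|_2^2\Big)+C\big(\|\mathbf z\|_\varepsilon+\varepsilon^{-1/2}\|\omega'\|_2\big)\|\mathbf z'\|_\varepsilon+C\mathcal X .$$

Now (5.11) follows from (5.12), Lemmas 5.7 and 5.8, and Young's inequality.

*Step 5: conclusion.* By (5.11) and Gronwall's lemma,

$$\sup_{t\le T_\varepsilon}\mathcal E(t)+\int_0^{T_\varepsilon}\|\mathbf z\|_\varepsilon^2\le Ce^{CT}\big(\mathcal E(0)+\delta+o(1)\big).$$

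The left-hand side and $C$ do not depend on $\delta$. Letting first $\varepsilon\to0$ and then $\delta\to0$ shows that the left-hand side tends to zero. The function $t\mapsto\|\varphi-\varphi^0\|_1$ is continuous and bounded by $C\mathcal E^{1/2}$. Hence $T_\varepsilon=T$ for small $\varepsilon$, and $\varphi_\varepsilon\to\varphi^0$ in $L^1(\Omega)$ uniformly in time. Convergence of the energies follows from (5.3).

By (5.4) and Lemma 5.2,

$$\int_0^T\|\mathbf z\|_{d/(d-1)}\lesssim\Big(\int_0^T(1+\varepsilon^{1/2}\mathcal D)\Big)^{1/2}\Big(\int_0^T\|\mathbf z\|_\varepsilon^2\Big)^{1/2}\to0 .$$

Since $\mathbf w\to\mathbf v$ in every $L^p((0,T)\times\Omega)$ with $p<\infty$, the velocities converge as stated.

Finally, $m_\varepsilon\nabla\omega_\varepsilon\to0$ in $L^2$ by the energy inequality, and $\operatorname{div}\mathbf v=j[1/\rho]\,\mathcal H^{d-1}|_{\Gamma(t)}$ in the sense of distributions. Passing to the limit in (1.1c) gives the last assertion. ∎
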